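\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title[Powers of cascade countably compact groups]
{The optimal product theorem for cascade countably compact groups and Comfort's question on powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\br}{br}
\newcommand{\cat}{{}^\frown}

\begin{document}
\begin{abstract}
Rodrigues, Szeptycki, and Tomita showed that a $k$-cascade countably compact group has a countably compact $k$-th power, and that the Schreier barrier gives the same for the countable power. We strengthen this theorem and prove that the result is optimal. For a uniform barrier $\mathcal B$ of rank $\alpha$, $\mathcal B$-cascade countable compactness of a topological group $G$ forces $G^\kappa$ to be $m$-cascade countably compact if and only if $m\cdot\kappa\leq|\alpha|$. The counterexamples are subgroups of a Boolean group, constructed in ZFC, that has no nontrivial convergent sequences and whose $\omega_1$-th power is cascade countably compact for every barrier. The same group yields, for every $\kappa\leq\max\{\mathfrak h,\mathfrak t^+\}$, a group whose first non-countably compact power is the $\kappa$-th. Thus, Comfort's Question~477 has a positive answer in ZFC for all $\kappa\leq\omega_2$. This is best possible: in the Miller model, the answer is negative for every $\kappa>\omega_2$.
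\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

The Comfort--Ross Theorem says that every product of pseudocompact topological groups is pseudocompact \cite{CR}. No such theorem holds for countable compactness, and one may measure the failure by the least power in which the property is lost.

Under forms of Martin's Axiom, van Douwen found two countably compact groups with a non-countably compact product \cite{vD}, and Hart and van Mill found a countably compact group with a non-countably compact square \cite{HvM}. In the other direction, Ginsburg and Saks proved that if $X^{2^{\mathfrak c}}$ is countably compact, then so is every power of $X$ \cite{GS}. Let us say that $\kappa$ is the \emph{first failing power} of $X$ if $X^\gamma$ is countably compact for every cardinal $\gamma<\kappa$ and $X^\kappa$ is not. In 1990, Comfort asked the following \cite[Question~477]{Comfort}:

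\begin{quote}
Is every cardinal $\kappa$ with $1\leq\kappa\leq2^{\mathfrak c}$ the first failing power of some topological group?
\end{quote}

Tomita gave a positive answer assuming $2^{\mathfrak c}$ selective ultrafilters and $2^{<2^{\mathfrak c}}=2^{\mathfrak c}$ \cite{Tomita05}. Progress in ZFC began when Hru\v s\'ak, van Mill, Ramos-Garc\'\i a, and Shelah constructed a countably compact Boolean group without nontrivial convergent sequences \cite{HvMRS}; torsion-free examples have since been obtained in \cite{TR}. Using the Boolean example, Tomita answered Comfort's question in ZFC for $\kappa\leq\omega_1$ \cite{Tomita19}. To our knowledge, this remained the best ZFC result.

Rodrigues, Szeptycki, and Tomita \cite{RST} recently found a condition on a group itself that makes some of its powers countably compact. A space is $\mathcal B$-cascade countably compact if every map from the barrier $\mathcal B$ into it has an iterated limit along a single ultrafilter. This extends the doubly countably compact spaces of \cite{BDG}; see also \cite{CMS}. Their product theorem \cite[Theorem~5.1 and Corollary~5.2]{RST} states that $G^k$ is countably compact if the group $G$ is $k$-cascade countably compact, and that $G^\omega$ is countably compact if $G$ is cascade countably compact for the Schreier barrier.

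We first show that the powers inherit cascade countable compactness itself. For example, Theorem~\ref{theorem:product} gives
\[
G\text{ is $km$-cascade countably compact}
\quad\Longrightarrow\quad
G^k\text{ is $m$-cascade countably compact}.
\]
It also shows that if $G$ is cascade countably compact for a uniform barrier of limit rank $\alpha$, then $G^\omega$ is cascade countably compact for every barrier of rank less than $\alpha$.

We then determine the exact range of these implications when the conclusion has finite rank. Let $\mathcal B$ be a uniform barrier of rank $\alpha$. By Theorem~\ref{theorem:optimal}, $G^\kappa$ is $m$-cascade countably compact for every $\mathcal B$-cascade countably compact group $G$ if and only if
\[
m\cdot\kappa\leq|\alpha|.
\]
The theorem of \cite{RST} is contained in the ``if'' direction for $m=1$. In the other direction, we obtain in ZFC a $k$-cascade countably compact group with $G^{k+1}$ not countably compact, a group that is $n$-cascade countably compact for all $n<\omega$ with $G^\omega$ not countably compact, and a group that is cascade countably compact for all barriers with $G^{\omega_1}$ not countably compact.

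All these examples are subgroups of one Boolean group $K$ without nontrivial convergent sequences. The first group constructed in \cite[Section~6]{RST} has a countably compact countable power. Ours satisfies
\[
K^\gamma\text{ is cascade countably compact for all barriers and all }\gamma<\max\{\mathfrak h,\mathfrak t^+\},
\]
and in particular for $\gamma=\omega_1$; see Theorem~\ref{theorem:ambient}. It follows that every $\kappa\leq\max\{\mathfrak h,\mathfrak t^+\}$ is the first failing power of a Boolean group; see Theorem~\ref{theorem:comfort}. This settles the case $\kappa=\omega_2$ of Comfort's question in ZFC.

One cannot go further. In the Miller model, no space has a first failing power above $\omega_2$. Hence, Comfort's question is independent of ZFC, and $\omega_3$ is the first aleph for which ZFC does not provide a group; see Corollary~\ref{corollary:independence}.

Our construction follows the scheme of \cite{GTW,HvMRS}: basis vectors are declared to be ultrafilter limits, and separating homomorphisms are first built on countable subgroups. Our frames are a variant of the cascade frames of \cite{RST}, and the passage to subgroups by forbidding limit points follows \cite{Tomita19,RST}. The main difference lies in the choice of ultrafilters. By looking only at the largest element of each finite set, we reduce the linear independence needed for the homomorphisms to a disjointness property of ultrafilters. That property can be obtained from weak $P$-points, which were used for a related purpose in \cite{TT}. It can also be obtained from branches of a base matrix, and this is what allows us to treat $\mathfrak t$ sequences at once.

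Section~\ref{section:preliminaries} fixes notation and states the results we quote. Section~\ref{section:products} proves the product theorem. Section~\ref{section:construction} constructs $K$. Section~\ref{section:subgroups} constructs its subgroups and proves optimality. Section~\ref{section:ncf} treats the independence of Comfort's question.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Basic notation}
All spaces and topological groups are Hausdorff. ``Almost all'' means ``all but finitely many'', and $A\subseteq^*B$ means that $A\setminus B$ is finite. The set of free ultrafilters on $\omega$ is $\omega^*$. The image of $p\in\omega^*$ under a map $\phi$ is $\phi(p)=\{S:\phi^{-1}[S]\in p\}$. If $\phi$ is injective on a member of $p$, we call $\phi(p)$ \emph{isomorphic} to $p$. Boolean groups are vector spaces over $2=\{0,1\}$, and $\langle S\rangle$ is the span of $S$.

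\subsection{Barriers and trees}
A \emph{tree} is a nonempty set $T\subseteq\omega^{<\omega}$ that is closed under initial segments, has no infinite branch, and in which every node $s$ is either a leaf or satisfies $s\cat n\in T$ for almost all $n$. Put $\rk(s)=\sup\{\rk(s\cat n)+1:s\cat n\in T\}$. The rank of $T$ is $\rk(\emptyset)$.

A \emph{barrier} is a $\subseteq$-antichain $\mathcal B\subseteq[\omega]^{<\omega}$ that contains an initial segment of every infinite subset of $\omega$. We identify finite sets with their increasing enumerations. The initial segments of members of $\mathcal B$ then form a tree $\mathcal T_{\mathcal B}$ whose set of leaves is $\mathcal B$. Its rank is the rank of $\mathcal B$.

The barrier is \emph{uniform} if the successors of each node of rank $\rho+1$ all have rank $\rho$, and the ranks of the successors of each node of limit rank are strictly increasing. We only use the following consequence of uniformity:
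\begin{equation}\label{eq:uniform}
\text{if }s\in\mathcal T_{\mathcal B}\text{ and }\rho<\rk(s),\text{ then }\rk(s\cat n)\geq\rho\text{ for almost all }n.
\end{equation}
The barrier $[\omega]^n$ is uniform of rank $n$, and the Schreier barrier $\{s\neq\emptyset:|s|=\min s+1\}$ is uniform of rank $\omega$.

\subsection{Topological notions}
\begin{definition}
Let $f$ map the leaves of a tree $T$ into a space $X$, and let $p\in\omega^*$. Define a partial map $f^p$ from $T$ to $X$ by recursion on rank. At a leaf, $f^p(s)=f(s)$. At any other node,
\[
f^p(s)=p\text{-}\lim_n f^p(s\cat n),
\]
provided that $f^p(s\cat n)$ is defined for $p$-many $n$ and the limit exists in $X$.

The space $X$ is \emph{$T$-cascade countably compact} if, for every such $f$, there is $p\in\omega^*$ for which $f^p(\emptyset)$ is defined. We say \emph{$\mathcal B$-cascade} when $T=\mathcal T_{\mathcal B}$, and \emph{$n$-cascade} when $\mathcal B=[\omega]^n$.
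\end{definition}

For barriers, this is the definition of \cite{RST}. A space is $1$-cascade countably compact exactly when it is countably compact, and all these properties pass to continuous images.

Suppose that $f=(f_a)_{a<\gamma}$ takes values in $X^\gamma$. If $f^p(s)$ is defined, then so is every $f_a^p(s)$, and $f^p(s)=(f^p_a(s))_{a<\gamma}$. The converse holds for finite $\gamma$. For arbitrary $\gamma$, we will use that $f^p$ is defined everywhere if every $f_a^p$ is.

\subsection{Ultrafilters and almost disjoint families}
A family of infinite subsets of $\omega$ is \emph{dense} if every infinite set contains a member of it, and \emph{open} if it is closed downward under $\subseteq^*$. The cardinals $\mathfrak t$ and $\mathfrak h$ are regular, and $\omega_1\leq\mathfrak t\leq\mathfrak h\leq\mathfrak c$. Every $\subseteq^*$-decreasing sequence of fewer than $\mathfrak t$ infinite sets has an infinite pseudointersection, and the intersection of fewer than $\mathfrak h$ dense open families is dense; see \cite{Blass}.

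We quote three results. The first follows from the fact that $\phi(p)=p$ only if $\phi$ is the identity on a member of $p$.

\begin{lemma}[see \cite{CN}]\label{lemma:rigid}
If $\phi$ and $\phi'$ are injective on a member of $p\in\omega^*$ and $\phi(p)=\phi'(p)$, then they agree on a member of $p$.
\end{lemma}

A \emph{weak $P$-point} is a point of $\omega^*$ that is not in the closure of any countable set of other points of $\omega^*$.

\begin{theorem}[Kunen \cite{Kunen}]\label{theorem:kunen}
There are $2^{\mathfrak c}$ weak $P$-points. Hence, there are $2^{\mathfrak c}$ pairwise non-isomorphic ones.
\end{theorem}

\begin{theorem}[Balcar--Pelant--Simon \cite{BPS}]\label{theorem:matrix}
There are maximal almost disjoint families $\mathcal A_a$ on $\omega$, for $a<\mathfrak h$, such that:
\begin{enumerate}[label=(\alph*)]
\item if $a<a'$, every member of $\mathcal A_{a'}$ is almost contained in a member of $\mathcal A_a$;
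\item every infinite set almost contains a member of $\bigcup_{a<\mathfrak h}\mathcal A_a$.
\end{enumerate}
\end{theorem}

\section{Cascade countable compactness in powers of groups}\label{section:products}

We begin by showing that a uniform barrier controls all trees of the same or smaller rank. The use of a slowly growing function to compare barriers comes from \cite{CGLMST}.

\begin{lemma}\label{lemma:transfer}
Let $\mathcal B$ be a uniform barrier of rank $\alpha$, and let $T$ be a tree of rank at most $\alpha$. Every $\mathcal B$-cascade countably compact space is $T$-cascade countably compact.
\end{lemma}
\begin{proof}
Call $(s,t)\in\mathcal T_{\mathcal B}\times T$ \emph{good} if $\rk(t)\leq\rk(s)$. We may assume that $T$ has positive rank. List the good pairs in which $t$ is not a leaf as $(s_i,t_i)$, $i<\omega$. By \eqref{eq:uniform}, there are $N_0<N_1<\cdots$ such that $(s_i\cat n,t_i\cat j)$ is good whenever $i\leq j$, $t_i\cat j\in T$, and $n\geq N_j$. Let $\pi(n)=j$ for $N_j\leq n<N_{j+1}$, and $\pi(n)=0$ for $n<N_0$. Then $\pi$ is finite-to-one and, for each $i$, the pair $(s_i\cat n,t_i\cat\pi(n))$ is good for almost all $n$.

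Let $f$ map the leaves of $T$ into the space. For $b\in\mathcal B$, put $h(b)=f(t)$ if some initial segment $t$ of $\pi\circ b$ is a leaf of $T$, and define $h(b)$ arbitrarily otherwise. Choose $p$ such that $h^p(\emptyset)$ is defined, and let $q=\pi(p)\in\omega^*$.

We show, by induction on the rank of $t=\pi\circ s$, that if $(s,t)$ is good and $h^p(s)$ is defined, then $f^q(t)$ is defined and equals $h^p(s)$. If $t$ is a leaf, then $h$ has the constant value $f(t)$ above $s$, and this is clear. Otherwise, the inductive hypothesis gives $h^p(s\cat n)=f^q(t\cat\pi(n))$ for $p$-many $n$, so $h^p(s)=q\text{-}\lim_jf^q(t\cat j)$. Taking $s=\emptyset$ finishes the proof.
\end{proof}

For $1\leq k<\omega$, $m<\omega$, and a nonzero limit ordinal $\delta$, define
\[
m*k=km,\qquad(\delta+m)*k=\delta+(km+k-1).
\]
The next lemma extends the product trick of \cite[Theorem~5.1]{RST} from sequences to trees.

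\begin{lemma}\label{lemma:interleave}
Let $G$ be a topological group. For $i<k$, let $f_i$ map the leaves of a tree $T_i$ of rank at most $\beta$ into $G$. There are a tree $T$ of rank at most $\beta*k$ and a map $h$ from its leaves into $G$ such that, for every $p\in\omega^*$, if $h^p(\emptyset)$ is defined, then so is every $f_i^p(\emptyset)$.
\end{lemma}
\begin{proof}
We build $T$ while assigning a \emph{state} $(s_i)_{i<k}\in\prod_{i<k}T_i$ to each node. The state of the root is $(\emptyset,\ldots,\emptyset)$. Let $t$ have state $(s_i)_{i<k}$. If all the $s_i$ are leaves, then $t$ is a leaf and
\[
h(t)=f_0(s_0)\cdots f_{k-1}(s_{k-1}).
\]
Otherwise, let $i$ be the least index for which $\rk(s_i)$ is largest. Put $t\cat n$ into $T$ whenever $s_i\cat n\in T_i$, and obtain its state by replacing $s_i$ with $s_i\cat n$.

To bound the rank, write the largest rank in the state of $t$ as $\delta+m$, where $\delta$ is zero or a limit. If $\delta=0$, let $w(t)=\sum_i\rk(s_i)$. Otherwise, let $w(t)=\delta+(S-1)$, where $S$ is the sum of the numbers $m_i+1$ over those $i$ whose rank has the form $\delta+m_i$. When we pass to a successor, either $\delta$ is unchanged and the sum decreases, or $\delta$ decreases and $w$ falls below the old $\delta$. Thus, $w$ is strictly decreasing, and $T$ is a tree of rank at most $w(\emptyset)\leq\beta*k$.

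We prove by induction that if $h^p(t)$ is defined, then every $f_i^p(s_i)$ is defined and $h^p(t)=f_0^p(s_0)\cdots f_{k-1}^p(s_{k-1})$. This is clear at leaves. Suppose that the successors of $t$ extend coordinate $i$. By the inductive hypothesis, $f_j^p(s_j)$ is defined for $j\neq i$, and for $p$-many $n$,
\[
h^p(t\cat n)=x\cdot f_i^p(s_i\cat n)\cdot x',
\]
where $x$ and $x'$ are the products of the $f_j^p(s_j)$ over $j<i$ and $j>i$, respectively. Since translations are continuous, $f_i^p(s_i)$ is defined and equals $x^{-1}h^p(t)(x')^{-1}$.
\end{proof}

\begin{theorem}\label{theorem:product}
Let $\mathcal B$ be a uniform barrier of rank $\alpha$, let $\mathcal C$ be a barrier of rank $\beta$, and let $G$ be a $\mathcal B$-cascade countably compact topological group.
\begin{enumerate}[label=(\alph*)]
\item If $1\leq k<\omega$ and $\beta*k\leq\alpha$, then $G^k$ is $\mathcal C$-cascade countably compact.
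\item If $\beta+\omega\leq\alpha$, then $G^\omega$ is $\mathcal C$-cascade countably compact.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Lemma~\ref{lemma:interleave} to the coordinates of a map $\mathcal C\to G^k$, and then apply Lemma~\ref{lemma:transfer}.

For (b), let $f=(f_i)_{i<\omega}:\mathcal C\to G^\omega$. Each pair $(i,s)\in\omega\times\mathcal T_{\mathcal C}$ gives a map $t\mapsto f_i(s\cat t)$ on the leaves of the tree $\{t:s\cat t\in\mathcal T_{\mathcal C}\}$, which has rank at most $\beta$. List these maps in order type $\omega$. Let $T_k$ and $h_k$ be given by Lemma~\ref{lemma:interleave} for the first $k+1$ of them. The rank of $T_k$ is less than $\beta+\omega$, so
\[
T=\{\emptyset\}\cup\{k\cat t:k<\omega,\ t\in T_k\}
\]
has rank at most $\alpha$. Put $h(k\cat t)=h_k(t)$. By Lemma~\ref{lemma:transfer}, $h^p(\emptyset)$ is defined for some $p$. Then $h_k^p(\emptyset)$ is defined for infinitely many $k$. Hence, $f_i^p(s)$ is defined for all $i$ and $s$, and so is $f^p(\emptyset)$.
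\end{proof}

\section{A Boolean group construction}\label{section:construction}

Throughout this section and the next, let
\[
\theta=\max\{\mathfrak h,\mathfrak t^+\},\qquad
\lambda=\begin{cases}2^{\mathfrak c},&\text{if }\mathfrak t<\mathfrak h,\\ 2^{\mathfrak t},&\text{if }\mathfrak t=\mathfrak h.\end{cases}
\]
In both cases, $\omega_2\leq\theta\leq\mathfrak h^+$, $\mathfrak h<\lambda$, $\theta\leq\cf(\lambda)$, and $\lambda^{<\theta}=\lambda$.

Well-order $\Omega=\lambda\times\lambda$ lexicographically, and put $\Omega_\xi=\{\xi\}\times\lambda$. Let $K=[\Omega]^{<\omega}$, with symmetric difference written as $+$. We identify $\zeta\in\Omega$ with $\{\zeta\}$, so that $\Omega$ is a basis of $K$. Let $K_\xi=\langle\bigcup_{\eta<\xi}\Omega_\eta\rangle$.

A \emph{task} is a map $f=(f_a)_{a<\gamma}:\mathcal B\to K^\gamma$, where $\mathcal B$ is a barrier and $1\leq\gamma<\theta$. Let $R_f$ be the span of all the values $f_a(b)$. There are $\lambda$ tasks, and each $R_f$ is contained in some $K_\xi$. Thus, we may fix a list $(f^\xi:0<\xi<\lambda)$ of tasks in which every task appears $\lambda$ times and $R_{f^\xi}\subseteq K_\xi$ for all $\xi$.

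\subsection{Leading terms}
For $x\in K\setminus\{0\}$, let $\ell(x)=\max x$, and let $\ell(0)=-\infty$. If $\ell(x)\neq\ell(y)$, then $\ell(x+y)$ is the larger of the two. If $\ell(x)=\ell(y)\in\Omega$, then $\ell(x+y)<\ell(x)$. Nonzero vectors with pairwise distinct leading terms are linearly independent.

\begin{definition}
A sequence $g:\omega\to K$ is \emph{sharp} on an infinite set $A\subseteq\omega$ if there is $c\in K$, called a \emph{witness}, such that $n\mapsto\ell(g(n)+c)$ is injective on a cofinite subset of $A$.
\end{definition}

\begin{lemma}\label{lemma:sharp}
Let $g:\omega\to K$.
\begin{enumerate}[label=(\alph*)]
\item The infinite sets on which $g$ is almost constant or sharp form a dense open family.
\item If $c$ witnesses that $g$ is sharp on $A$ and $c'\in K$, then $\ell(g(n)+c)\leq\ell(g(n)+c')$ for almost all $n\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Openness is clear. Let $A$ be infinite, and suppose that $g$ is not constant on any infinite subset of $A$. It suffices to find $c$ such that $\ell(g(n)+c)$ is finite-to-one on an infinite subset of $A$. If $c=0$ does not work, let $\zeta\in\Omega$ be least such that, for some $c$ and some infinite $B\subseteq A$, we have $\ell(g(n)+c)=\zeta$ on $B$. Then $\ell(g(n)+c+\zeta)<\zeta$ on $B$. By minimality, this function is finite-to-one on $B$.

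(b) For almost all $n\in A$, we have $\ell(g(n)+c)\neq\ell(c+c')$, and then $\ell(g(n)+c')$ is the larger of these two values.
\end{proof}

Given sequences $g_\zeta$ and a finite set $F$ of indices, write $g_F=\sum_{\zeta\in F}g_\zeta$. If $g_F$ is sharp on $A$, we fix a witness $c_F$ and put
\[
\ell_F(n)=\ell(g_F(n)+c_F).
\]
By Lemma~\ref{lemma:sharp}(b), another witness changes $\ell_F$ at only finitely many points of $A$.

\subsection{Constructing homomorphisms}
\begin{definition}\label{definition:system}
A \emph{separated system} consists, for each $0<\xi<\lambda$, of an ultrafilter $p_\xi\in\omega^*$, a set $D_\xi\subseteq\Omega_\xi$, and sequences $g_\zeta:\omega\to K$ for $\zeta\in D_\xi$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\ell(g_\zeta(n))<\zeta$ for all $\zeta$ and $n$;
\item for each nonempty finite $F\subseteq D_\xi$, the sequence $g_F$ is sharp on a member of $p_\xi$;
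\item the ultrafilters $u_F=\ell_F(p_\xi)$ on $\Omega$ that come from different $\xi$ are distinct;
\item any countably many distinct ultrafilters of the form $u_F$ have pairwise disjoint members.
\end{enumerate}
A homomorphism $\Phi:K\to2$ is \emph{admissible} if, for all $\xi$ and $\zeta\in D_\xi$,
\begin{equation}\label{eq:admissible}
\Phi(\zeta)=p_\xi\text{-}\lim_n\Phi(g_\zeta(n)).
\end{equation}
\end{definition}

\begin{lemma}\label{lemma:homomorphisms}
For a separated system, every map $\Omega_0\to2$ extends to an admissible homomorphism, and the admissible homomorphisms separate the points of $K$.
\end{lemma}
\begin{proof}
Let $D=\bigcup_\xi D_\xi$. Call $C\subseteq\Omega$ \emph{closed} if $g_\zeta(n)\subseteq C$ for all $\zeta\in C\cap D$ and all $n$. If $C$ is closed, then every homomorphism on $\langle C\rangle$ that satisfies \eqref{eq:admissible} for $\zeta\in C\cap D$ has an admissible extension. Indeed, by (S1), we can define $\Phi(\zeta)$ for $\zeta\notin C$ by recursion along $\Omega$, using \eqref{eq:admissible} when $\zeta\in D$ and the value $0$ otherwise. Taking $C=\Omega_0$ gives the first assertion.

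For the second, fix $v\in K\setminus\{0\}$ and a countable closed set $C\supseteq v$. List $C\cap D$ without repetitions as $(\zeta_i:i<N)$, where $N\leq\omega$, and let $\zeta_i\in D_{\xi_i}$. Among the finitely many sets $F$ with
\[
\zeta_i\in F\subseteq\{\zeta_j:j\leq i\}\cap D_{\xi_i},
\]
choose $F_i$ so that $\ell_{F_i}$ is least modulo $p_{\xi_i}$.

\begin{claim}
The ultrafilters $u_{F_i}$ are pairwise distinct.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $j<i$ and $u_{F_j}=u_{F_i}$. By (S3), $\xi_j=\xi_i$. By Lemma~\ref{lemma:rigid}, $\ell_{F_j}=\ell_{F_i}$ modulo $p_{\xi_i}$. The set $F=F_i+F_j$ was a candidate for $F_i$. By Lemma~\ref{lemma:sharp}(b), for $p_{\xi_i}$-many $n$,
\[
\ell_F(n)\leq\ell\bigl((g_{F_i}(n)+c_{F_i})+(g_{F_j}(n)+c_{F_j})\bigr)<\ell_{F_i}(n).
\]
This contradicts the choice of $F_i$.
\end{proof}

By (S4), there are sets $U_i\in p_{\xi_i}$ such that $\ell_{F_i}$ maps $U_i$ injectively into $\Omega$ and the images are pairwise disjoint. The vectors
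\[
w_{i,n}=g_{F_i}(n)+c_{F_i}\qquad(i<N,\ n\in U_i)
\]
have distinct leading terms, so they extend to a basis $\mathcal E$ of $K$. Let $d_i=F_i+c_{F_i}\in K$. Obtain $U_i'\in p_{\xi_i}$ from $U_i$ by removing the finitely many $n$ for which $w_{i,n}$ occurs in the $\mathcal E$-expansion of one of $v,d_0,\ldots,d_i$.

The expansion of $v$ uses no $w_{i,n}$ with $n\in U_i'$. Hence, we can define $\Phi$ on the remaining members of $\mathcal E$ so that $\Phi(v)=1$. The expansion of $d_i$ uses no $w_{j,n}$ with $j\geq i$ and $n\in U_j'$. Hence, we can continue by recursion on $i$, setting $\Phi(w_{i,n})=\Phi(d_i)$ for $n\in U_i'$.

Now $\Phi(g_{F_i}(n))=\Phi(F_i)$ for all $n\in U_i'$. Every member of $F_i$ other than $\zeta_i$ is some $\zeta_j\in D_{\xi_i}$ with $j<i$. By induction on $i$, \eqref{eq:admissible} holds for every $\zeta_i$. Thus, the restriction of $\Phi$ to $\langle C\rangle$ has an admissible extension, and this extension sends $v$ to $1$.
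\end{proof}

\subsection{Cascade frames}
In this subsection, fix $0<\xi<\lambda$. Write $f=f^\xi$ and $R=R_f$, and let $\mathcal B$ be the domain of $f$.

\begin{definition}
A \emph{frame} is a triple $(A,D,(g_\zeta)_{\zeta\in D})$ such that:
\begin{enumerate}[label=(\alph*)]
\item $A\subseteq\omega$ is infinite, and $D$ is an initial segment of $\Omega_\xi$ with $|D|<\mathfrak h$;
\item each $g_\zeta$ is a sequence in $R+\langle\{\zeta'\in D:\zeta'<\zeta\}\rangle$;
\item $g_F$ is sharp on $A$ for every nonempty finite $F\subseteq D$.
\end{enumerate}
An \emph{extension} of it is a frame whose first component is almost contained in $A$ and whose family of sequences extends $(g_\zeta)_{\zeta\in D}$.

The frame \emph{solves} $f_a$ if there are points $x_{a,s}\in R+\langle D\rangle$, for $s\in\mathcal T_{\mathcal B}$, such that $x_{a,s}=f_a(s)$ at leaves and, at every other node $s$, there are a finite $F\subseteq D$ and $c\in K$ with
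\begin{equation}\label{eq:solve}
x_{a,s}=F+c,\qquad x_{a,s\cat n}=g_F(n)+c\quad\text{for almost all }n\in A.
\end{equation}
\end{definition}

Extensions of a frame that solves $f_a$ also solve $f_a$. A chain of fewer than $\mathfrak t$ successive extensions has a common extension, obtained by taking a pseudointersection and a union.

\begin{lemma}\label{lemma:frames}
Let $\gamma<\mathfrak h$. Every frame has an extension that solves $\gamma$ given coordinates of $f$ and adds at most $\gamma+\omega$ elements to $D$.
\end{lemma}
\begin{proof}
We extend the frame by recursion on $\rho$, for $1\leq\rho\leq\rk(\mathcal B)$, defining the points $x_{a,s}$ with $\rk(s)=\rho$ at step $\rho$. At limit steps, we first take a common extension of the previous frames.

Let $(A,D,(g_\zeta)_{\zeta\in D})$ be the current frame. Let $\mathcal S$ consist of the sequences $n\mapsto x_{a,s\cat n}$ with $\rk(s)=\rho$, where we use the value $0$ when $s\cat n\notin\mathcal T_{\mathcal B}$. They take values in $R+\langle D\rangle$. The span $W$ of $\mathcal S\cup\{g_\zeta:\zeta\in D\}$ has size less than $\mathfrak h$. By Lemma~\ref{lemma:sharp}(a), there is an infinite $A'\subseteq A$ on which every member of $W$ is almost constant or sharp.

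Let $W_0$ be the subspace of those members of $W$ that are almost constant on $A'$. By (c), the $g_\zeta$ are linearly independent modulo $W_0$. Extend them to a basis of $W$ modulo $W_0$ by adding members of $\mathcal S$, and index the added sequences by the next elements of $\Omega_\xi$. This gives a frame $(A',D',(g_\zeta)_{\zeta\in D'})$.

Each sequence $n\mapsto x_{a,s\cat n}$ in $\mathcal S$ agrees almost everywhere on $A'$ with some $g_F+c$. Evaluating at a point of agreement shows that $c\in R+\langle D'\rangle$. Put $x_{a,s}=F+c$.
\end{proof}

\subsection{Separating the ultrafilters}
\begin{proposition}\label{proposition:system}
There is a separated system with the following property. For each $0<\xi<\lambda$, the family $(g_\zeta)_{\zeta\in D_\xi}$ is the union of the families of a chain of frames for $f^\xi$, the first components of these frames belong to $p_\xi$, and every coordinate of $f^\xi$ is solved by one of them.
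\end{proposition}
\begin{proof}
Conditions (S1) and (S2) will follow from the definition of a frame, so we must arrange (S3) and (S4).

\textbf{Case 1: $\mathfrak t<\mathfrak h$.}
Here $\theta=\mathfrak h$ and $\lambda=2^{\mathfrak c}$. By Lemma~\ref{lemma:frames}, for each $\xi$ a single frame solves all coordinates of $f^\xi$. By Theorem~\ref{theorem:kunen}, we can choose pairwise non-isomorphic weak $P$-points $p_\xi$. Replacing $p_\xi$ with an isomorphic copy, we may assume that it contains the first component of this frame.

For $F\subseteq D_\xi$, the ultrafilter $u_F$ is isomorphic to $p_\xi$, which gives (S3). Countably many distinct ultrafilters $u_F$ contain a common countable set $C$, and they are weak $P$-points of $\beta C\setminus C$. Hence, they form a countable discrete set, which gives (S4).

\textbf{Case 2: $\mathfrak t=\mathfrak h$.}
Here $\theta=\mathfrak t^+$ and $\lambda=2^{\mathfrak t}$. Take a maximal almost disjoint family of countably infinite subsets of $\Omega$, and copy the families of Theorem~\ref{theorem:matrix} onto each of its members. This gives maximal almost disjoint families $\mathcal A_a\subseteq[\Omega]^\omega$, for $a<\mathfrak t$, that satisfy (a) and (b) of that theorem on $\Omega$. Let $\mathcal A=\bigcup_{a<\mathfrak t}\mathcal A_a$.

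The \emph{branch} of a free ultrafilter $u$ on $\Omega$ is $\br(u)=u\cap\mathcal A$. Call $u$ \emph{full} if it meets every $\mathcal A_a$. Two full ultrafilters with different branches contain different members of $\mathcal A_a$ for all sufficiently large $a$. Since $\mathfrak t$ is regular and uncountable, countably many full ultrafilters with distinct branches contain distinct members of a single $\mathcal A_a$. After removing finite sets, these members are pairwise disjoint. Thus, it suffices to make every $u_F$ full, and to ensure that $\br(u_F)\neq\br(u_{F'})$ whenever $u_F\neq u_{F'}$ or $F$ and $F'$ come from different stages.

We proceed by recursion on $\xi$. Let $\mathcal O$ be the set of branches $\br(u_F)$ from earlier stages, so that $|\mathcal O|\leq|\xi|\cdot\mathfrak t<\lambda$. Repeating coordinates if necessary, write $f^\xi=(f_a)_{a<\mathfrak t}$.

We construct a frame for each $\sigma\in2^{<\mathfrak t}$, with components $A_\sigma$ and $D_\sigma$, such that $|D_\sigma|\leq|\sigma|+\omega$ and the frames extend one another along branches of $2^{<\mathfrak t}$. Start with $A_\emptyset=\omega$ and $D_\emptyset=\emptyset$, and take common extensions at limit levels. Let $\sigma$ have length $a$. In the following three steps, $F$ and $F'$ range over the nonempty finite subsets of $D_\sigma$.
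\begin{enumerate}[label=(\roman*)]
\item Choose an infinite $B\subseteq A_\sigma$ such that, for all $F$ and $F'$, either $\ell_F$ and $\ell_{F'}$ almost agree on $B$, or $\ell_F[B]$ and $\ell_{F'}[B]$ are almost disjoint. Split $B$ into disjoint infinite sets $B_0$ and $B_1$.
\item For $i<2$, choose an infinite $B_i'\subseteq B_i$ such that, for every $F$, the set $\ell_F[B_i']$ is almost contained in a member of $\mathcal A_a$, and there is $M_{F,i}\in\mathcal A$ with
\[
\ell_F[B_i']\subseteq^*M_{F,i}\subseteq^*\ell_F[B_i].
\]
\item Replace $A_\sigma$ with $B_i'$, and apply Lemma~\ref{lemma:frames} to solve $f_a$. The result is the frame for $\sigma\cat i$.
\end{enumerate}
Each $\ell_F$ is injective on a cofinite subset of $A_\sigma$. Hence, each requirement in (i) defines a dense open family of subsets of $A_\sigma$. The same holds below $B_i$ for the requirements in (ii), by the maximality of $\mathcal A_a$ and Theorem~\ref{theorem:matrix}(b). There are fewer than $\mathfrak h$ requirements, so these choices are possible.

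For $x\in2^{\mathfrak t}$, choose $p^x\in\omega^*$ containing every $A_{x\restriction a}$. Let $D^x=\bigcup_{a<\mathfrak t}D_{x\restriction a}$, and put $u^x_F=\ell_F(p^x)$ for nonempty finite $F\subseteq D^x$. These ultrafilters have the following properties.
\begin{enumerate}[label=(\Roman*)]
\item Each $u_F^x$ is full. Indeed, by (ii), it meets $\mathcal A_a$ for all large $a$, and hence for all $a$.
\item If $u^x_F\neq u^x_{F'}$, then their branches differ. Indeed, consider a step $\sigma=x\restriction a$ with $F,F'\subseteq D_\sigma$. The second alternative of (i) holds, so $M_{F,x(a)}\in u^x_F$ and $M_{F',x(a)}\in u^x_{F'}$ are almost disjoint.
\item If $F\subseteq D_\sigma$ and $x\neq y$ extend $\sigma$, then $\br(u^x_F)\neq\br(u^y_F)$. Indeed, at the node where $x$ and $y$ split, the sets $M_{F,0}$ and $M_{F,1}$ are almost disjoint, and each of the two ultrafilters contains one of them.
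\end{enumerate}

It remains to choose $x$ so that no branch in $\mathcal O$ is repeated. Let
\[
N_\sigma=\{x\in2^{\mathfrak t}:\sigma\subseteq x\text{ and }\br(u_F^x)\in\mathcal O\text{ for some nonempty finite }F\subseteq D_\sigma\}.
\]
By (III), $|N_\sigma|\leq|\mathcal O|\cdot\mathfrak t<2^{\mathfrak t}$. Partition $\mathfrak t$ into sets $S_a$, for $a<\mathfrak t$, each of size $\mathfrak t$ and indexed in increasing order of their minima. Then $\min S_a\geq a$, so $a\subseteq\bigcup_{a'<a}S_{a'}$. Define $x\restriction S_a$ by recursion on $a$. At step $a$, the sequence $x\restriction a$ is already known, and we choose $x\restriction S_a$ different from $y\restriction S_a$ for all $y\in N_{x\restriction a}$. Then $x\notin N_{x\restriction a}$ for every $a$. Hence, $\br(u_F^x)\notin\mathcal O$ for every nonempty finite $F\subseteq D^x$. Use the frames along $x$ at stage $\xi$, with $p_\xi=p^x$ and $D_\xi=D^x$.
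\end{proof}

\subsection{A group without convergent sequences whose $\omega_1$-th power is cascade countably compact}
\begin{theorem}\label{theorem:ambient}
There is a set $\Gamma$ of homomorphisms $K\to2$ whose initial topology is a Hausdorff group topology on $K$ such that:
\begin{enumerate}[label=(\alph*)]
\item every map $\Omega_0\to2$ extends to a member of $\Gamma$;
\item for every task $f$, there are $\lambda$ many $\xi$ with the following property: for some $p\in\omega^*$, all the points $f_a^p(s)$ are defined and belong to $R_f+\langle\Omega_\xi\rangle$;
\item $K$ has no nontrivial convergent sequences.
\end{enumerate}
In particular, $K^\gamma$ is $\mathcal B$-cascade countably compact for every $\gamma<\theta$ and every barrier $\mathcal B$.
\end{theorem}
\begin{proof}
Take the system of Proposition~\ref{proposition:system}, and let $\Gamma$ be its set of admissible homomorphisms. By Lemma~\ref{lemma:homomorphisms}, the topology is Hausdorff and (a) holds.

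By \eqref{eq:admissible}, $p_\xi\text{-}\lim g_F=F$ for every finite $F\subseteq D_\xi$. Thus, if $f=f^\xi$, then \eqref{eq:solve} and induction on rank give $f_a^{p_\xi}(s)=x_{a,s}$ for all $a$ and $s$. This proves (b).

For (c), let $h$ be an injective sequence in $K$, viewed as a task on $[\omega]^1$, and suppose that $h=f^\xi$. By \eqref{eq:solve}, $h=g_F+c$ on a member of $p_\xi$, and $F\neq\emptyset$ because $h$ is injective. All terms of $h$ and of $g_F$ have leading terms below $\max F$, so the same is true of $c$. Hence, the leading term of $p_\xi\text{-}\lim h=F+c$ lies in $\Omega_\xi$. Since this happens for more than one $\xi$, the sequence $h$ has more than one accumulation point.
\end{proof}

\section{Subgroups with a prescribed failing power}\label{section:subgroups}

Solving a task of rank $n$ may require infinitely many linearly independent new points. The next proof shows that, after pruning the tree, these points contribute at most $n$ dimensions to any prescribed finite quotient.

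\begin{proposition}\label{proposition:subgroups}
Let $1\leq m<\omega$ and $1\leq\kappa\leq\theta$. There is a subgroup $G$ of $K$ such that $G^\kappa$ is not $m$-cascade countably compact and:
\begin{enumerate}[label=(\alph*)]
\item if $\kappa\leq\omega$, then $G$ is $n$-cascade countably compact for every finite $n<m\cdot\kappa$;
\item if $\kappa>\omega$, then $G^\gamma$ is $\mathcal B$-cascade countably compact for every $\gamma<\kappa$ and every barrier $\mathcal B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $K$ as a subgroup of $2^\Gamma$, and let $\widehat K$ be its closure, which is compact. Choose distinct elements $e_j(b)\in\Omega_0$ for $j<\kappa$ and $b\in[\omega]^m$. Let $I$ be the set of these elements, and let $E=\langle I\rangle$. For $q\in\omega^*$, $j<\kappa$, and $s\in[\omega]^{<m}$, let $y^q_{j,s}$ be the point $e_j^q(s)$, computed in $\widehat K$.

\begin{claim}
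The points $y^q_{j,s}$, together with the elements of $I$, form a linearly independent family.
\end{claim}
\begin{proof}[Proof of Claim]
Give $I$ the discrete topology, and let $\mathcal U^q_{j,s}$ be the point $e_j^q(s)$ computed in $\beta I$. This ultrafilter concentrates on those $e_j(b)$ for which $s$ is an initial segment of $b$. Its image under the map that picks the next element of $b$ is $q$. Hence, it is free and determines $j$, $s$, and $q$.

For $P\subseteq I$, choose $\Phi_P\in\Gamma$ that restricts to the characteristic function of $P$ on $I$, and extend it continuously to $\widehat K$. Then $\Phi_P(y^q_{j,s})=1$ if and only if $P\in\mathcal U^q_{j,s}$. Given finitely many distinct ultrafilters on $I$, free or principal, some $P$ belongs to exactly one of them. The claim follows.
\end{proof}

Let $Y_q$ be the span of all the $y^q_{j,s}$, and let $Y=\bigoplus_{q\in\omega^*}Y_q$. By the claim, $Y\cap E=\{0\}$. For $(j,i)\in\kappa\times m$, call the countable set $\{y^q_{j,s}:|s|=i\}$ the \emph{$(j,i)$-layer} of $q$.

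Suppose that $E\subseteq G\subseteq K$ and that $e=(e_j)_{j<\kappa}$ has a cascade limit $e^q(\emptyset)$ in $G^\kappa$. Then $e^q$ is defined in $G^\kappa$ at some node of each length $i<m$, so $G$ meets every layer of $q$. Therefore, to make $G^\kappa$ fail to be $m$-cascade countably compact, it suffices to make $G$ miss a layer of every $q$.

Call a task \emph{relevant} if it is a map $[\omega]^n\to K$ with $n<m\cdot\kappa$ in case (a), or has fewer than $\kappa$ coordinates in case (b). List the relevant tasks in order type $\lambda$, each appearing cofinally often. We construct a continuous increasing chain $(G_\nu:\nu<\lambda)$ of subgroups of $K$, starting with $G_0=E$. Let $Q_\nu$ be the set of all $q$ such that some element of $G_\nu\cap Y$ has a nonzero component in $Y_q$. When $q$ first enters some $Q_\nu$, we assign to it a layer $Z_q$ of $q$. We require:
\begin{enumerate}[label=(\roman*)]
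\item $|G_\nu/E|\leq|\nu|+\mathfrak h$;
\item $G_\nu\cap Z_q=\emptyset$ for every $q\in Q_\nu$;
\item if the $\nu$-th task $f$ has $R_f\subseteq G_\nu$, then, for some $p$, the point $f^p(\emptyset)$ is defined in the corresponding power of $G_{\nu+1}$.
\end{enumerate}
Since $G_\nu\cap Y$ embeds into $G_\nu/E$, condition (i) implies $|Q_\nu|\leq|\nu|+\mathfrak h<\lambda$. We have $Q_0=\emptyset$, and limit steps preserve all the conditions.

Let $f$ be the $\nu$-th task. If $R_f\not\subseteq G_\nu$, put $G_{\nu+1}=G_\nu$. Otherwise, note that fewer than $\lambda$ of the sets $\Omega_\xi$ meet an element of $G_\nu$ or of $K\cap\bigcup_{q\in Q_\nu}Z_q$. Choose $\xi$ and $p$ as in Theorem~\ref{theorem:ambient}(b) so that $\Omega_\xi$ is not one of them. By (ii),
\begin{equation}\label{eq:old}
(G_\nu+\langle\Omega_\xi\rangle)\cap Z_q=\emptyset\qquad\text{for every }q\in Q_\nu.
\end{equation}

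By the definition of $Q_\nu$, the subspace $\bigoplus_{q\notin Q_\nu}Y_q$ meets $G_\nu$ only in $0$. Let $V$ be the vector space with basis $(v_{j,i}:j<\kappa,\ i<m)$. There is a linear map $\psi:\widehat K\to V$, not necessarily continuous, such that
\[
\psi[G_\nu]=\{0\},\qquad\psi(y^q_{j,s})=v_{j,|s|}\quad\text{for all }q\notin Q_\nu.
\]
We now choose a subspace $X$, spanned by points $f^p_a(s)$, such that $\psi[X]$ omits some $v_{j,i}$.

\textbf{Case 1: $\kappa>\omega$.} Let $X$ be the span of all the points $f_a^p(s)$. Then $|X|<\kappa$, so $\psi[X]$ omits some $v_{j,i}$.

\textbf{Case 2: $\kappa\leq\omega$.} Here $f:[\omega]^n\to G_\nu$ and $n<m\cdot\kappa$. Choose $J\subseteq\kappa\times m$ of size $n+1$, and let $\psi_J$ be $\psi$ followed by the projection onto the coordinates in $J$. Assign a finite sequence $\tau(s)$ to each $s\in[\omega]^{\leq n}$, working from the leaves to the root. At a leaf, $\tau(s)$ is empty. At any other node, $\tau(s)$ consists of $\psi_J(f^p(s))$ followed by the value that $\tau(s\cat l)$ takes for $p$-many $l$. This value exists because there are only finitely many possibilities.

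Let $S$ be the set of nodes reached from the root by always passing to a successor that has this value. Every non-leaf node of $S$ has $p$-many successors in $S$. For $s\in S$, the vector $\psi_J(f^p(s))$ depends only on $|s|$, and it is $0$ at leaves. Let $X=\langle\{f^p(s):s\in S\}\rangle$. Then $\dim\psi_J[X]\leq n<|J|$, so $\psi[X]$ omits $v_{j,i}$ for some $(j,i)\in J$.

In both cases, put $G_{\nu+1}=G_\nu+X$. Conditions (i) and (iii) hold. Since $G_{\nu+1}\subseteq G_\nu+\langle\Omega_\xi\rangle$, \eqref{eq:old} preserves (ii) for $q\in Q_\nu$. Since $v_{j,i}\notin\psi[G_{\nu+1}]$, the group $G_{\nu+1}$ misses the $(j,i)$-layer of every $q\notin Q_\nu$. Take this layer as $Z_q$ for each $q\in Q_{\nu+1}\setminus Q_\nu$. This completes the recursion.

Let $G=\bigcup_{\nu<\lambda}G_\nu$. If $q$ belongs to some $Q_\nu$, then $G$ misses $Z_q$. Otherwise, $G\cap Y_q=\{0\}$, and $G$ misses every layer of $q$. Hence, $G^\kappa$ is not $m$-cascade countably compact. Since $\cf(\lambda)\geq\theta$, every relevant task with values in $G$ has its values in some $G_\nu$. Thus, (iii) gives (a) and (b).
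\end{proof}

We can now determine the exact range of the product theorem.

\begin{theorem}\label{theorem:optimal}
Let $\mathcal B$ be a uniform barrier of rank $\alpha\geq1$, let $1\leq m<\omega$, and let $\kappa\geq1$ be a cardinal. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $G^\kappa$ is $m$-cascade countably compact for every $\mathcal B$-cascade countably compact topological group $G$;
\item the same holds for Boolean groups without nontrivial convergent sequences;
\item $m\cdot\kappa\leq|\alpha|$, where the product is cardinal multiplication.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{theorem:product} shows that (c) implies (a), and (a) clearly implies (b).

Suppose that (c) fails. If $\alpha$ is finite, let $\kappa'=\min\{\kappa,\omega\}$, so that $\alpha<m\cdot\kappa'$. If $\alpha$ is infinite, then $\kappa$ is uncountable, and we let $\kappa'=\omega_1$. Apply Proposition~\ref{proposition:subgroups} to $m$ and $\kappa'$. The resulting group $G$ is $\mathcal B$-cascade countably compact; for finite $\alpha$, this uses Lemma~\ref{lemma:transfer}. Since $G^{\kappa'}$ is a continuous image of $G^\kappa$, the latter is not $m$-cascade countably compact. Thus, (b) fails.
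\end{proof}

\begin{theorem}\label{theorem:comfort}
For every cardinal $\kappa$ with $1\leq\kappa\leq\max\{\mathfrak h,\mathfrak t^+\}$, and in particular for $\kappa=\omega_2$, there is a Boolean topological group $G$ without nontrivial convergent sequences whose first failing power is $\kappa$. If $\kappa$ is uncountable, then $G^\gamma$ is moreover $\mathcal B$-cascade countably compact for all $\gamma<\kappa$ and all barriers $\mathcal B$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{proposition:subgroups} with $m=1$. When $\kappa\leq\omega$, Theorem~\ref{theorem:product}(a) shows that $G^n$ is countably compact for every $n<\kappa$.
\end{proof}

\section{Near coherence of filters and Comfort's question}\label{section:ncf}

The principle of \emph{near coherence of filters} (NCF) says that, for all $p,q\in\omega^*$, there is a finite-to-one $\pi:\omega\to\omega$ with $\pi(p)=\pi(q)$.

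\begin{theorem}[Blass--Shelah \cite{BS}]
In the Miller model, NCF holds and $\mathfrak c=\omega_2$.
\end{theorem}

Recall that a space is \emph{$r$-compact} if all its sequences have $r$-limits, and that this property is productive. The next proposition is the argument of Ginsburg and Saks \cite{GS}, with finite-to-one maps in place of ultrafilters. We make no claim of novelty for it; Garc\'\i a-Ferreira and Tomita \cite{GT} used a model of Blass and Shelah to obtain $r$-compactness in a closely related way.

\begin{proposition}\label{proposition:ncf}
Assume NCF. If $X^{\mathfrak c}$ is countably compact, then $X$ is $r$-compact for some $r\in\omega^*$. Hence, every power of $X$ is countably compact.
\end{proposition}
\begin{proof}
Suppose otherwise, and fix $q\in\omega^*$. For each finite-to-one $\pi:\omega\to\omega$, choose a sequence $x_\pi$ in $X$ that has no $\pi(q)$-limit. There are $\mathfrak c$ such maps $\pi$. Since $X^{\mathfrak c}$ is countably compact, there is $p\in\omega^*$ such that every $x_\pi\circ\pi$ has a $p$-limit. That is, every $x_\pi$ has a $\pi(p)$-limit. Choosing $\pi$ with $\pi(p)=\pi(q)$ gives a contradiction.
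\end{proof}

\begin{corollary}\label{corollary:independence}
In the Miller model, the following are equivalent for a cardinal $\kappa\geq1$:
\begin{enumerate}[label=(\alph*)]
\item $\kappa$ is the first failing power of a topological group;
\item $\kappa$ is the first failing power of a topological space;
\item $\kappa\leq\omega_2$.
\end{enumerate}
Consequently, Comfort's question is independent of ZFC, and so is the existence of a topological group whose first failing power is $\omega_3$.
\end{corollary}
\begin{proof}
Clearly, (a) implies (b). Proposition~\ref{proposition:ncf} shows that (b) implies (c), and Theorem~\ref{theorem:comfort} shows that (c) implies (a). Since $\omega_3\leq2^{\mathfrak c}$ in the Miller model, Comfort's question has a negative answer there.

A consistent positive answer is given in \cite{Tomita05}. Under Martin's Axiom with $\mathfrak c=\omega_2$, we have $\mathfrak t^+=\omega_3$, so Theorem~\ref{theorem:comfort} gives a group whose first failing power is $\omega_3$.
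\end{proof}

Two points remain open. We have proved that the bounds in Theorem~\ref{theorem:product} are optimal when $\mathcal C=[\omega]^m$, but not when $\mathcal C$ has infinite rank. We also do not know whether ZFC proves that every $\kappa\leq\mathfrak c$ is the first failing power of a group; Theorem~\ref{theorem:comfort} gives this when $\mathfrak c\leq\max\{\mathfrak h,\mathfrak t^+\}$.

\begin{thebibliography}{99}

\bibitem{BPS} B. Balcar, J. Pelant, and P. Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{BDG} T. Banakh, S. Dimitrova, and O. Gutik, \emph{The Rees--Suschkewitsch theorem for simple topological semigroups}, Mat. Stud. \textbf{31} (2009), 211--218.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

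\bibitem{BS} A. Blass and S. Shelah, \emph{Near coherence of filters. III. A simplified consistency proof}, Notre Dame J. Formal Logic \textbf{30} (1989), 530--538.

\bibitem{Comfort} W. W. Comfort, \emph{Problems on topological groups and other homogeneous spaces}, Open Problems in Topology, North-Holland, 1990, 313--347.

\bibitem{CN} W. W. Comfort and S. Negrepontis, \emph{The Theory of Ultrafilters}, Springer, 1974.

\bibitem{CR} W. W. Comfort and K. A. Ross, \emph{Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. \textbf{16} (1966), 483--496.

\bibitem{CGLMST} C. Corral, O. Guzm\'an, C. L\'opez-Callejas, P. Memarpanahi, P. Szeptycki, and S. Todor\v cevi\'c, \emph{Infinite dimensional sequential compactness: sequential compactness based on barriers}, 2024.

\bibitem{CMS} C. Corral, P. Memarpanahi, and P. Szeptycki, \emph{High dimensional countable compactness and ultrafilters}, 2024.

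\bibitem{vD} E. K. van Douwen, \emph{The product of two countably compact topological groups}, Trans. Amer. Math. Soc. \textbf{262} (1980), 417--427.

\bibitem{GT} S. Garc\'\i a-Ferreira and A. H. Tomita, \emph{Countable compactness and $p$-limits}, Comment. Math. Univ. Carolin. \textbf{42} (2001), 521--527.

\bibitem{GTW} S. Garc\'\i a-Ferreira, A. H. Tomita, and S. Watson, \emph{Countably compact groups from a selective ultrafilter}, Proc. Amer. Math. Soc. \textbf{133} (2005), 937--943.

\bibitem{GS} J. Ginsburg and V. Saks, \emph{Some applications of ultrafilters in topology}, Pacific J. Math. \textbf{57} (1975), 403--418.

\bibitem{HvM} K. P. Hart and J. van Mill, \emph{A countably compact topological group $H$ such that $H\times H$ is not countably compact}, Trans. Amer. Math. Soc. \textbf{323} (1991), 811--821.

\bibitem{HvMRS} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'\i a, and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

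\bibitem{Kunen} K. Kunen, \emph{Weak $P$-points in $N^*$}, Colloq. Math. Soc. J\'anos Bolyai \textbf{23}, North-Holland, 1980, 741--749.

\bibitem{RST} V. O. Rodrigues, P. J. Szeptycki, and A. H. Tomita, \emph{Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness}, arXiv:2608.08943.

\bibitem{Tomita05} A. H. Tomita, \emph{A solution to Comfort's question on the countable compactness of powers of a topological group}, Fund. Math. \textbf{186} (2005), 1--24.

\bibitem{Tomita19} A. H. Tomita, \emph{A van Douwen-like ZFC theorem for small powers of countably compact groups without non-trivial convergent sequences}, arXiv:1909.03357.

\bibitem{TT} A. H. Tomita and J. Trianon-Fraga, \emph{Some pseudocompact-like properties in certain topological groups}, arXiv:2108.13505.

\bibitem{TR} J. Trianon Fraga and V. O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317.

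\end{thebibliography}
\end{document}
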